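# A Lower Bound on Superpartner Corrections to Deep-Inelastic Neutrino–Nucleon Scattering in the MSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an analytic lower bound on the one-loop superpartner correction to the neutral- to charged-current ratio $R^\nu$ in the minimal supersymmetric standard model (MSSM), at small momentum transfer. The bound is exact in all electroweak mixings. It holds for every $\tan\beta$, arbitrary CP phases and arbitrary neutralino and gluino masses, including zero. It replaces the parameter scans on which the exclusion of an MSSM explanation of the NuTeV result has rested.

## 1 Introduction

The ratios $R^{\nu}$ and $R^{\bar\nu}$ of neutral-current (NC) to charged-current (CC) cross sections compare $Z$ with $W$ exchange between muon-neutrinos and quarks. The NuTeV measurements differ from the Standard Model (SM) expectation by [1]

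$$\Delta R^\nu=-0.0032\pm0.0013,\qquad \Delta R^{\bar\nu}=-0.0016\pm0.0028 .$$

The deficit in $R^\nu$ may reflect (a) a fluctuation or underestimated errors, (b) neglected hadronic effects, or (c) new physics. Option (b) remains viable; see the recent review [2]. We address (c) for the $R$-parity conserving MSSM.

Davidson et al. [3] found superpartner loops too small or of the wrong sign. Kurylov, Ramsey-Musolf and Su [4] sampled about 3000 parameter points and agreed. They also identified an exceptional region with large negative gluino loops, which they excluded with other data. Brein, Koch and Hollik [5] included the momentum dependence and cuts in an adaptive scan. In its extension to the Higgs sector [6], negative shifts at allowed points stayed below $10^{-4}$ in magnitude.

These scans sample finite ranges of real parameters, and those of [5,6] use a common sfermion mass. They cannot exclude further exceptional regions. Analytic results exist at leading order in the inverse superpartner masses, for the oblique parameters [7] and for the full dimension-six Lagrangian [8]. That expansion is not controlled for charginos near 100 GeV.

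Here we prove an inequality, eq. (10), which covers self-energies, vertices and boxes without sampling or expansion in the masses. Besides lower limits on chargino and sfermion masses, it involves only three measures of electroweak breaking in the sfermion spectrum. It needs no restriction on stop or stau mixing, and it uses neither the Higgs-mass nor the $\Delta\rho$ constraint.

The loop integrals and the oblique formalism [9] are standard, and the positivity of the sfermion $\Delta\rho$ is well known [10]. The new ingredients are the estimates of Section 3.

## 2 Superpartner corrections to $\nu_\mu N$ DIS

### 2.1 Decomposition of $\delta R^\nu$

We work at one loop and, like [3,4], at $Q^2\to0$. We neglect generation mixing and the Yukawa couplings of the first two generations. Left–right mixing is kept for all sfermions. For an isoscalar target of $u$ and $d$ partons [11],

$$R^\nu=\sum_{q=u,d}\big[(g_L^q)^2+r\,(g_R^q)^2\big],\qquad g_L^q=T_3^q-Q_qs^2,\quad g_R^q=-Q_qs^2 .$$

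For numerical coefficients we take $r=\frac12$, $s^2=1-c^2=\frac29$, $M_W=80.37$ GeV and $\alpha_s\le0.12$. With $\tau=s/c$, define

$$a=\frac{g^2}{16\pi^2}=2.70\cdot10^{-3},\quad A=2R^\nu=0.6379,\quad B=-s^2\frac{\partial R^\nu}{\partial s^2}=0.1399 .$$

We compare the two models at equal $\alpha$, $G_F$ and $M_W$, which every realistic parameter point must reproduce. This choice avoids the neutralino thresholds at the $Z$ pole that enter the on-shell scheme of [5]. Relative to the SM prediction from $\alpha,G_F,M_Z$, it moves the reference value of $R^\nu$ by only $3.5\cdot10^{-6}$ per MeV of $M_W^{\rm exp}-M_W^{\rm SM}$.

Let $\Pi_{ab}$ be the current correlators of [9], and set $\bar\Pi(q^2)=[\Pi(q^2)-\Pi(0)]/q^2$ and

$$\hat T=\frac{g^2}{M_W^2}[\Pi_{11}(0)-\Pi_{33}(0)],\qquad \Sigma=g^2[\bar\Pi_{11}(M_W^2)-\bar\Pi_{3Q}(0)] .$$

Let $\Lambda_3$ and $\Lambda_+$ be the real parts of the corrections to the couplings $T_3$ and $T_+$, including external legs. Let $\delta_\mu$ be the relative box correction to muon decay, and $q^2F'$ the charge form factor of $\nu_\mu$.

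In terms of bare couplings,

$$4\sqrt2G_FM_W^2=g_0^2\big[1+g^2\bar\Pi_{11}(M_W^2)+\Lambda_+^\mu+\Lambda_+^e+\delta_\mu\big],\qquad e^2=e_0^2\big[1+e^2\bar\Pi_{QQ}(0)\big].$$

The mixing angle seen by the neutrino is $s_0^2-e^2(\bar\Pi_{3Q}-s^2\bar\Pi_{QQ})(0)+2s^2M_W^2F'$. Eliminating the bare couplings gives the superpartner correction

$$\delta R^\nu=A\big[\hat T+2\Lambda_3^{\nu}-\Lambda_+^\mu\big]-B\big[\Sigma+\Lambda_+^\mu+\Lambda_+^e+\delta_\mu+2M_W^2F'\big]+\delta R_q, \tag{1}$$

$$\delta R_q=\sum_q\big(2g_L^q\,\delta g_L^q+g_R^q\,\delta g_R^q\big)-A\big(\Lambda_+^q+\delta_{\rm CC}\big). \tag{2}$$

Here $\delta g^q_{L,R}$ contain the quark vertices and NC boxes, and $\delta_{\rm CC}$ is the relative CC box correction.

### 2.2 Loop expressions

Combine the eight electroweak gaugino and higgsino Weyl fields with their conjugates. Their mass matrix $\mathcal M$ then defines a Hermitian $16\times16$ matrix

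$$H=\begin{pmatrix}0&\mathcal M^\dagger\\ \mathcal M&0\end{pmatrix}=H_0+V,$$

whose eigenvalues $\lambda_i$ are the masses taken with both signs. $H_0$ is gauge invariant. The gaugino–higgsino mixing $V$ has isospin $\frac12$, and $\|V\|^2=4M_Z^2+8M_W^2$. Matrix norms are Hilbert–Schmidt norms.

Let $P_h$ project on higgsinos, and $P_\pm$ on neutral higgsino states of hypercharge $Y=\pm\frac12$. Among neutral gauginos, $V$ acts only on the two chiralities of the zino $\tilde Z$. On these, up to phases and ordering,

$$P_+V=M_Z\,{\rm diag}(\cos\beta,\sin\beta),\qquad P_-V=M_Z\,{\rm diag}(\sin\beta,\cos\beta).$$

For Euclidean loop momentum $k$ and $t=k^2$, define

$$G=(t+H^2)^{-1},\qquad S=(k+iH)^{-1}=kG-iHG,\qquad X=\tfrac{k}{\sqrt2}G-iHG .$$

$G$ preserves chirality and $HG$ reverses it. For sfermions with mass matrix $m^2_{\tilde f}$, set

$$D=(t+m_{\tilde f}^2)^{-1},\qquad d_f=\langle\tilde f_L|D|\tilde f_L\rangle,\qquad e_f=|\langle\tilde f_R|D|\tilde f_L\rangle|^2 .$$

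All $t$ integrals run from $0$ to $\infty$.

**Self-energies.** With $N=z\lambda_i^2+(1-z)\lambda_j^2$, the fermion loops give

$$\Pi_{ab}=\frac1{8\pi^2}\sum_{ij}T^a_{ij}T^b_{ji}\int_0^1\!dz\,\Big[z(1-z)q^2-\frac{N-\lambda_i\lambda_j}{2}\Big]\ln\frac{N-z(1-z)q^2}{\mu_0^2}. \tag{3}$$

At $q^2=0$ this equals

$$\Pi_{aa}(0)=\frac1{32\pi^2}\int t\,dt\,\|[X,T_a]\|^2, \tag{4}$$

up to a regulator term proportional to $\|[V,T_a]\|^2$, which cancels in $\hat T$. The sfermion loops give

$$\Pi_{aa}(0)=\frac{N_c}{32\pi^2}\int t^2dt\,\|[D,T_a]\|^2,\qquad \bar\Pi_{ab}(0)=-\frac{N_c}{48\pi^2}\int t^3dt\,{\rm Tr}\,T_aD^2T_bD^2 . \tag{5}$$

**Vertices.** A light fermion couples to a vector $y$ in the space (sfermion)$\otimes$(gaugino). For a lepton doublet,

$$y_\nu=g\Big[\tilde\ell_L\otimes\tilde W^++\tilde\nu\otimes\frac{\tilde W^3-\tau\tilde B}{\sqrt2}\Big],\qquad y_\ell=g\Big[\tilde\nu\otimes\tilde W^--\tilde\ell_L\otimes\frac{\tilde W^3+\tau\tilde B}{\sqrt2}\Big],$$

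with $T_+\tilde W^-=\sqrt2\,\tilde W^3$ and $T_+\tilde W^3=-\sqrt2\,\tilde W^+$. For quark doublets, $\tau\to-\tau/3$.

Expand the fermion self-energy in a constant background gauge field. The scalar line contributes $\frac t2DTD\otimes G$, and the gaugino line contributes $D\otimes(\frac t2GTG+HG\,T\,HG)$. For $T=1$, either expression integrates to the wave-function factor. Subtracting the external legs therefore leaves

$$\Lambda(T)=-\frac1{16\pi^2}\int t\,dt\;y^\dagger\Big\{\frac t4[D,[D,T]]\otimes G+D\otimes K(T)\Big\}y, \tag{6}$$

$$\langle n|K(T)|n'\rangle=\tfrac12\langle Xn,XTn'\rangle+\tfrac12\langle XT^\dagger n,Xn'\rangle-\langle Xn,TXn'\rangle .$$

We call the two terms of (6) the scalar part and the fermion part.

The photon vertex of $\nu_\mu$ is a weighted average over chargino–smuon pairs, with total weight one. Put $N=zm_{\tilde\mu}^2+(1-z)m_\chi^2$. Emission from the chargino contributes

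$$F'_\chi=a\int_0^1dz\,\frac{(1-z)^3}{6}\Big(\frac2N+\frac{m_\chi^2}{N^2}\Big). \tag{7}$$

Emission from the smuon contributes $-a\int_0^1dz\,(1-z)^3/[6(zm_\chi^2+(1-z)m_{\tilde\mu}^2)]<0$.

**Boxes.** Consider fermion lines $1\to3$ and $2\to4$, with gaugino vectors $n_1,\dots,n_4$ at the vertices. The coefficient of $(\bar f_3\gamma_\rho P_Lf_1)(\bar f_4\gamma^\rho P_Lf_2)$ is a sum over sfermion assignments of

$$\frac1{16\pi^2}\int t\,dt\;d_{f}\,d_{f'}\Big[\pm\frac t4\,G_{41}G_{32}\pm\frac12(HG)_{\bar21}(HG)_{3\bar4}\Big]. \tag{8}$$

A bar denotes the conjugate state, and the signs will not be needed. Right-handed quarks are treated as left-handed antiquarks. The tree-level unit for these coefficients is $g^2/2M_W^2$.

## 3 A bound on $\delta R^\nu$ over the MSSM parameter space

### 3.1 Parameters and result

Choose lower limits on the tree-level masses:

- $m>M_W$ for the charginos;
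- $m_\ell\ge m$ for the sleptons and sneutrinos of the first two generations;
- $m_q$ for the first-generation squarks;
- $m_0>M_W/2$ for all sfermions.

Put $\hat m^2=|\mu|^2+M_Z^2$. The chargino matrix gives $|\mu|^2+2M_W^2\min(\sin^2\beta,\cos^2\beta)\ge m^2$. Hence $\hat m^2\ge m^2+M_Z^2-M_W^2$ holds automatically. Define

$$x=\frac{M_W^2}{m^2},\quad \hat x=\frac{M_W^2}{\hat m^2},\quad J(m_a,m_b)=\int\frac{M_W^2\,dt}{(t+m_a^2)(t+m_b^2)}=\frac{M_W^2\ln(m_a^2/m_b^2)}{m_a^2-m_b^2}.$$

Electroweak breaking in a sfermion doublet is measured by

$$\Delta^2=\|[m_{\tilde f}^2,T_+]\|^2=(m^2_{u,LL}-m^2_{d,LL})^2+|m^2_{u,LR}|^2+|m^2_{d,LR}|^2 . \tag{9}$$

Let $\epsilon_\ell$ be the larger value of $\Delta/m_\ell^2$ for the first two slepton doublets. Let $\epsilon_q=\Delta/m_q^2$ for the first squark doublet. Without left–right mixing, $\Delta=M_W^2|\cos2\beta|$. Finally, with mixing angles $\theta_f$, let

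$$\zeta=\sum_{f=d,s,b}\sin^22\theta_f\,\ln\frac{m_{\tilde f_1}^2+m_{\tilde f_2}^2}{2m_{\tilde f_1}m_{\tilde f_2}} .$$

**Result.** *For all complex $M_1,M_2,M_3,\mu$, all $\tan\beta$, and all sfermion mass matrices compatible with these definitions,*

$$\boxed{\begin{aligned}\frac{\delta R^\nu}{a}\ \ge\ &-0.154\,x-0.264\,\hat x-0.136\,J(m_\ell,\hat m)\\&-\min\{0.468\,x,\ \ 0.094\,x+1.23\,J(m_\ell,m)\}\\&-1.41\,J(m_q,m)-1.42\,J(m_q,m_\ell)-0.067\,M_W/m_0\\&-0.037\,\epsilon_\ell^2-0.2\,\epsilon_q^2-0.035\,\zeta .\end{aligned}} \tag{10}$$

Sections 3.2–3.6 prove this by bounding the terms of (1).

### 3.2 Neutralino and chargino propagators

Let $n$ be a unit neutral gaugino vector of definite chirality, and put $\psi=Sn$. Since $S+S^\dagger=2kS^\dagger S$,

$$k\|\psi\|^2={\rm Re}\langle n,\psi\rangle,\qquad\text{equivalently}\qquad \Big\|\psi-\frac n{2k}\Big\|=\frac1{2k}. \tag{11}$$

Let $\psi_Z$ and $\psi_\gamma$ be the norms of the zino and photino components of $\psi$. The higgsino rows of $(k+iH)\psi=n$ give $\|P_h\psi\|^2=\gamma\psi_Z^2$, where $\gamma=M_Z^2/(t+|\mu|^2)$. Thus

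$$k\big[(1+\gamma)\psi_Z^2+\psi_\gamma^2\big]={\rm Re}\langle n,\psi\rangle . \tag{12}$$

Put $Z=\sqrt{1+\gamma}\,\psi_Z$. In general $Z\le1/k$. For $n=\tilde B$ the right side of (12) is at most $sZ+c\psi_\gamma$, and completing the squares gives $Z\le(1+s)/2k$. Since $\|P_hXn\|\le\|P_hSn\|$,

$$\|P_hXn\|^2\le\frac{M_Z^2}{t(t+\hat m^2)},\qquad \tau^2\|P_hX\tilde B\|^2\le\frac{0.199\,M_W^2}{t(t+\hat m^2)} . \tag{13}$$

No neutralino mass appears in these estimates.

The chargino matrix has off-diagonal entries $v_1,v_2$, equal in some order to $\sqrt2M_W\sin\beta$ and $\sqrt2M_W\cos\beta$. Its determinant is $\eta=M_2\mu-v_1v_2$, and $|\eta|=m_1m_2$ with $m\le m_1\le m_2$.

Put $u_\pm=P_hX\tilde W^\pm$ and $\mathcal D=(t+m_1^2)(t+m_2^2)$. Inverting the $2\times2$ matrix gives

$$\begin{aligned}\mathcal D^2|u_+|^2&=\tfrac t2|v_1\mu+v_2M_2^*|^2+|tv_1-v_2\eta^*|^2\\&=t^2v_1^2+|\eta|^2v_2^2+\tfrac t2\big[v_1^2(|\mu|^2+v_2^2)+v_2^2(|M_2|^2+v_1^2)\big]-t\,v_1v_2\,{\rm Re}\,\eta .\end{aligned} \tag{14}$$

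The same formula holds for $u_-$ with $v_1\leftrightarrow v_2$. Add the two expressions and use $2v_1v_2\le2M_W^2$ and $2|\eta|\le m_1^2+m_2^2=|M_2|^2+|\mu|^2+2M_W^2$. This yields

$$|u_+|^2+|u_-|^2\le2M_W^2/\mathcal D . \tag{15}$$

### 3.3 Self-energies

Every pair threshold in $\Pi_{11}$ lies above $M_W$. The twice-subtracted dispersion relation, whose spectral density is positive, then gives $\bar\Pi_{11}(M_W^2)\le\bar\Pi_{11}(0)$. It therefore suffices to bound $\Sigma_0$, the value of $\Sigma$ with $M_W^2\to0$ in $\bar\Pi_{11}$.

**Charginos and neutralinos in $\hat T$.** Decompose $X$ into components $X_{j\sigma}$ of isospin $j$ and weight $\sigma$ under commutation with the $T_a$. Since $X$ conserves charge,

$$\|[X,T_1]\|^2-\|[X,T_3]\|^2=\tfrac12\sum_{j,\sigma}\big[j(j+1)-3\sigma^2\big]\,\|X_{j\sigma}\|^2 .$$

These are the weights familiar from the tree-level $\rho$ parameter of Higgs multiplets. Charge conservation also ties $|\sigma|$ to the change of hypercharge. The only negative terms are therefore $(j,\sigma)=(1,\pm1)$, namely the blocks $P_+XP_-$ and $P_-XP_+$. By (4),

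$$\hat T_\chi\ge-\frac a{2M_W^2}\int t\,dt\,\|P_+SP_-\|^2 .$$

With $S_0=(k+iH_0)^{-1}$, we have $P_+SP_-=-S_0P_+VSVP_-S_0$. On higgsinos, $S_0$ is $(t+|\mu|^2)^{-1/2}$ times a unitary matrix.

The zino block of $S$ has equal real diagonal entries $S_d$ and off-diagonal entries of common modulus $S_o$. Equation (12) with $n=\tilde Z$ gives $k(1+\gamma)(S_d^2+S_o^2)\le S_d$. Hence $S_d^2+S_o^2$ and $4S_o^2$ are both at most $1/[t(1+\gamma)^2]$, and

$$\|P_+SP_-\|^2=\frac{M_Z^4\big[\frac12\sin^22\beta\,(S_d^2+S_o^2)+\cos^22\beta\,S_o^2\big]}{(t+|\mu|^2)^2}\le\frac{M_Z^4(1+\sin^22\beta)}{4t(t+\hat m^2)^2}.$$

Integration gives

$$\hat T_\chi\ge-\frac{a\,(1+\sin^22\beta)}{8c^4}\,\hat x,\qquad A\hat T_\chi\ge-0.264\,a\hat x . \tag{16}$$

**Charginos and neutralinos in $\Sigma_0$.** Let $i$ label the states of charge $+1$ and $j$ the neutral states. Put $w_{ij}=|(T_+)_{ij}|^2$ and $\rho_{ij}=\lambda_j/\lambda_i$. On the charged states $T_+T_-=2T_3$, so $\sum_jw_{ij}=2(T_3)_{ii}$ and $\sum_{ij}w_{ij}=6$. Equation (3) and charge conjugation give

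$$\Sigma_{0,\chi}=\frac a3\sum_{ij}w_{ij}f(\rho_{ij}),\qquad f(\rho)=\langle\ln N\rangle+\frac12-\frac\rho2\Big\langle\frac1N\Big\rangle . \tag{17}$$

Now $N=z+(1-z)\rho^2$, and the average has density $6z(1-z)$ on $[0,1]$. We claim that

$$f(\rho)\le(\rho-1)+(\rho-1)^2 . \tag{18}$$

Jensen's inequality gives $\langle\ln N\rangle\le\ln\frac{1+\rho^2}2$ and $\langle1/N\rangle\ge\frac2{1+\rho^2}$. For $\rho\ge0$ this implies $f\le\frac12(\rho^2-1)+\frac12(\rho-1)^2$, which is (18).

For $\rho<0$, use $N\ge z$ and $N\ge2|\rho|\sqrt{z(1-z)}$ to obtain

$$f-\rho^2-|\rho|\le\big[\ln(1+\rho^2)-\rho^2\big]+\big(\tfrac12-\ln2\big)+\min\big\{\tfrac12|\rho|,\ \tfrac{3\pi}{16}-|\rho|\big\}.$$

The middle term is below $-0.1931$. If $|\rho|\le0.3$, the minimum is at most $0.15$ and the first bracket is non-positive. Otherwise the minimum is at most $\pi/16<0.1964$ and the first bracket is below $-0.0038$. This proves (18).

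Both moments in (18) are fixed by gauge symmetry. Since $V$ has isospin $\frac12$, the charged–neutral block of $[T_+,V]$ has squared norm $\|V\|^2/4$. Therefore

$$\sum w_{ij}(\rho_{ij}-1)^2=\sum\frac{|[T_+,V]_{ij}|^2}{\lambda_i^2}\le\frac{M_Z^2+2M_W^2}{m^2}.$$

The double commutator $[T_+,[T_-,V]]$ equals the weight-$\frac12$ part of $V$. On the states of charge $+1$ this implies $T_+VT_-=V$. There $T_+HT_-=H+H_W$, where $H_W$ is the wino mass term. Thus

$$\sum w_{ij}(\rho_{ij}-1)={\rm Tr}_{Q=1}\big[H^{-1}(H+H_W)\big]-6=2v_1v_2\,{\rm Re}\,\eta^{-1}.$$

Altogether,

$$B\Sigma_{0,\chi}\le a\,(0.154\,x+L),\qquad L=\tfrac23B\,v_1v_2\,{\rm Re}\,\eta^{-1}\le0.094\,x . \tag{19}$$

As a check, take $M_1\to\infty$ and $M_2=\mu\gg M_W$. Then (17) gives $\frac a3x\,(\frac65+\frac{19}{20}\sin2\beta)$, which agrees with the equal-mass limit of $\hat S$ in eq. (6a) of [7].

**Sfermions.** For one doublet and its singlet partners, (5) gives

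$$\hat T=\frac{aN_c}{4M_W^2}\int t^2(d_u-d_d)^2dt,\qquad \Sigma_0=\frac{aN_c}6\int t^3\big[Q_u\langle D_u^4\rangle-Q_d\langle D_d^4\rangle-d_u'd_d'\big]dt .$$

Here brackets denote $LL$ elements and primes denote $t$ derivatives. Use $Q_u-Q_d=1$ and $\int t^3(\langle D_u^4\rangle-\langle D_d^4\rangle)dt=\int(d_u-d_d)dt$, and integrate by parts:

$$\Sigma_0=\frac{aN_c}6\int dt\,\Big\{t^3\big(\langle D_d^4\rangle-\langle D_d^2\rangle^2\big)+(d_u-d_d)\big[Q_u-(t^3\langle D_d^2\rangle)'\big]\Big\}. \tag{20}$$

For sleptons we exchange the roles of the two doublet members, with $Q_u\to-Q_\ell=1$. The variance term then vanishes because the sneutrino does not mix.

For squarks, put $N=zm^2_{\tilde f_1}+(1-z)m^2_{\tilde f_2}$. The variance integrates to

$$\tfrac12\sin^22\theta_f\,\big[\langle\ln N\rangle-\ln m_{\tilde f_1}m_{\tilde f_2}\big],$$

with the $z$ average of (17). By Jensen's inequality, these terms lower $\delta R^\nu$ by at most $\frac14Ba\zeta\le0.035\,a\zeta$.

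The derivative $(t^3\langle D^2\rangle)'=\langle3(tD)^2-2(tD)^3\rangle$ lies in $[0,1]$. The square bracket in (20) therefore has modulus at most $\kappa=1$ for sleptons and $\kappa=\frac23$ for squarks. Also $y=|d_u-d_d|\le1/m_0^2$.

The remaining integrand of $A\hat T-B\Sigma_0$ is at least $aN_c[At^2y^2/4M_W^2-B\kappa y/6]$. Minimize over $y$ at each $t$. The optimum is $y=1/m_0^2$ below $t_0=m_0M_W\sqrt{B\kappa/3A}$, and it is interior above $t_0$. The integral of the minimum is

$$-\frac29\,aN_cB\kappa\,\frac{t_0}{m_0^2}\ge-0.00842\,aN_c\kappa^{3/2}\frac{M_W}{m_0}.$$

Summing over all six doublets,

$$A\hat T_{\tilde f}-B\Sigma_{\tilde f}\ge-a\,\big(0.067\,M_W/m_0+0.035\,\zeta\big). \tag{21}$$

### 3.4 Lepton vertices

Put $\bar D=1/(t+m_\ell^2)$. The identity $[D,T_+]=-D[m_{\tilde f}^2,T_+]D$ implies

$$\|[D,T_+]\|^2=(d_\nu-d_\ell)^2+e_\nu+e_\ell\le\Delta^2\bar D^4,\qquad (d_\nu-d_\ell)^2\le\Delta^2\bar D^2d_\nu d_\ell . \tag{22}$$

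**Scalar part.** The $LL$ element of $[D,[D,T_3]]$ is $2T_3^fe_f$, and its $RR$ element has the opposite sign. The scalar part of $\Lambda_3^\nu$ is therefore non-negative and may be dropped.

The relevant element of $[D,[D,T_+]]$ is $\|[D,T_+]\|^2$. Using $G\le1/t$ and $\int t\bar D^4dt=1/6m_\ell^4$, the scalar part of $\Lambda_+$ has modulus at most $a\epsilon_\ell^2/48c^2$.

**Fermion part.** Write $\xi_\pm=X\tilde W^\pm$, $\xi_3=X\tilde W^3$ and $\xi_B=X\tilde B$. A dot denotes the real part of the inner product. Equation (6) gives $-\Lambda_+=a\int t\,dt\,(d_\ell W_1+d_\nu W_2)$, where

$$\begin{aligned}W_1&=\tfrac12|\xi_+|^2+\tfrac12\xi_3\cdot(\xi_3+\tau\xi_B)+\tfrac1{\sqrt2}\,\xi_+\cdot T_+(\xi_3+\tau\xi_B),\\ W_2&=\tfrac12|\xi_-|^2+\tfrac12\xi_3\cdot(\xi_3-\tau\xi_B)-\tfrac1{\sqrt2}\,\xi_-\cdot T_-(\xi_3-\tau\xi_B).\end{aligned}$$

These expressions split into gaugino and higgsino components.

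*Gaugino components.* Let $\omega_n$ and $\beta_n$ be the wino and bino components of $\xi_n$, each a vector in chirality space. Because $\mathcal M$ is symmetric, $|\beta_3|=|\omega_B|$ and $\beta_3\cdot\beta_B=\omega_B\cdot\beta_B$. Hence

$$W^g_{1,2}=\tfrac12|\omega_\pm-\omega_3\mp\tau\omega_B|^2+\tfrac12(1-\tau^2)|\omega_B|^2\pm\tfrac\tau2\,\omega_B\cdot(\beta_B-\omega_3).$$

By (11), $|\beta_B-\omega_3|\le1/k$. Drop the first square, minimize over $|\omega_B|$ and use (22):

$$d_\ell W_1^g+d_\nu W_2^g\ge-\frac{\tau^2(d_\ell-d_\nu)^2}{8t(1-\tau^2)(d_\ell+d_\nu)}\ge-\frac{\tau^2\Delta^2\bar D^3}{16t(1-\tau^2)} . \tag{23}$$

This contributes at least $-a\epsilon_\ell^2/80$ to $-\Lambda_+$. The muon and electron $W$ vertices have total weight $A+2B$ in (1). Including the scalar parts, the loss is at most $0.037\,a\epsilon_\ell^2$.

*Higgsino components.* Put $h_\pm=P_\pm\xi_3$ and $b_\pm=\tau P_\pm\xi_B$. Identify charged with neutral higgsino states through $T_\pm$, absorbing signs into $u_\pm$. Then

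$$W^h_{1,2}=\tfrac12|u_\pm|^2+\tfrac12h_+\cdot(h_+\pm b_+)+\tfrac12h_-\cdot(h_-\pm b_-)-\tfrac1{\sqrt2}\,u_\pm\cdot(h_\pm\pm b_\pm).$$

Minimizing each over $u_\pm$ and $h_\pm$ gives

$$d_\ell W_1^h+d_\nu W_2^h\ge-\tfrac38\bar D\,(|b_+|^2+|b_-|^2), \tag{24}$$

which we use for the electron.

For the muon we include the $Z$ vertex. Since $K(Q)=0$ and gauginos have $Y=0$, we have $\langle n|K(T_3)|n\rangle=\langle Xn,YXn\rangle$. The muon terms of (1) are thus $a\int t\,dt\,\Phi$, with

$$\Phi=A\Big[-d_\ell|u_+|^2+\tfrac12d_\nu\big(|h_--b_-|^2-|h_+-b_+|^2\big)\Big]+(A+B)\big(d_\ell W_1^h+d_\nu W_2^h\big).$$

$\Phi$ is linear in $(d_\ell,d_\nu)\in[0,\bar D]^2$, so it suffices to examine the corners. Minimizing over $h_+$, the terms of $\Phi/\bar D$ with index $+$ are bounded below as follows.

| $(d_\ell,d_\nu)/\bar D$ | lower bound |
|---|---|
| $(1,0)$ | $-0.444\lvert u_+\rvert^2-0.275\lvert u_+\rvert\lvert b_+\rvert-0.098\lvert b_+\rvert^2$ |
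| $(0,1)$ | $-0.541\lvert b_+\rvert^2$ |
| $(1,1)$ | $-0.414\lvert u_+\rvert^2-0.168\lvert u_+\rvert\lvert b_+\rvert-0.541\lvert b_+\rvert^2$ |

Each entry is at least $-\frac12|u_+|^2-0.63|b_+|^2$. Minimizing over $u_-$ and $h_-$, the terms of $\Phi$ with index $-$ are at least $-(0.098\,d_\ell+0.074\,d_\nu)|b_-|^2$.

Combine this with (24) and (13). The lepton vertices contribute at least

$$-a\,\big[\tfrac12U+0.136\,J(m_\ell,\hat m)+0.037\,\epsilon_\ell^2\big],\qquad U=\int t\bar D\,|u_+|^2dt . \tag{25}$$

**The chargino integral.** Equation (15) gives $\frac12U\le J(m_\ell,m)$. For light sleptons we need a second estimate.

Set $m=1$ and $\vartheta=t\bar D\le t/(t+1)$. The factor $m_i^2/(t+m_i^2)^2$ is at most $1/4t$ for all $t$, and at most $(t+1)^{-2}$ for $t\le1$. Also $\mathcal D\ge(t+|\eta|)^2$. These facts give

$$\int\frac{\vartheta t^2}{\mathcal D^2}\le\frac14,\qquad \int\frac{\vartheta\,t\,m_2^2}{\mathcal D^2}\le\frac18,\qquad \int\frac{\vartheta|\eta|^2}{\mathcal D^2}\le\frac{11}{192}+\frac{\ln2}{16}<0.101,\qquad \int\frac{\vartheta t}{\mathcal D^2}\le\frac1{6|\eta|^2}.$$

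The two round brackets in (14) are diagonal entries of the squared chargino matrix, so each is at most $m_2^2$.

The last term of (14) combines with $L$ from (19). The coefficient of $v_1v_2{\rm Re}\,\eta$ in $\frac12U+L$ lies between $0$ and $2B/3|\eta|^2$, because $2B/3>1/12$. Therefore

$$\tfrac12U+L\le x\,\big(0.238+0.0745\,|\cos2\beta|+0.0933\sin2\beta\big)\le0.358\,x . \tag{26}$$

### 3.5 Charge radius and boxes

In (7), use $m_\chi^2/N\le1/(1-z)$. This gives

$$2BM_W^2F'\le a\min\{0.039\,x,\ 0.14\,J(m_\ell,m)\}. \tag{27}$$

In (8), fix the sfermion on the first line. Charge conservation then allows at most one term of each of the two types. For unit gaugino vectors, the Cauchy–Schwarz inequality bounds the sum of their moduli by

$$\tfrac14\sqrt{\varphi(n_1)\varphi(n_3)},\qquad \varphi(n)=\langle n|(t+2H^2)G^2|n\rangle .$$

We always have $\varphi\le1/t$. For charged $n$ we also have $\varphi\le(t+2m^2)/(t+m^2)^2$.

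Muon decay has two assignments on the first line. Each has coupling factor $g^4/2c^2$, and in each one of $n_1,n_3$ is charged. Using $\int_0^\infty\sqrt{t(t+2)}\,(t+1)^{-3}dt=\pi/4$, we find

$$|\delta_\mu|\le\frac a{2c^2}\min\Big\{\frac\pi4x,\ J(m_\ell,m_\ell)\Big\},\qquad B|\delta_\mu|\le a\min\{0.071\,x,\ 0.09\,J(m_\ell,m)\}. \tag{28}$$

Equations (26)–(28) give the first entry of the minimum in (10). The alternative estimates of $U$, $L$, $F'$ and $\delta_\mu$ give the second.

For the semileptonic boxes, the squared neutral-gaugino couplings in units of $g^2$ are

$$c_\nu=\frac1{2c^2},\qquad c_Q=\frac12+\frac{\tau^2}{18},\qquad c_{q_R}=2\tau^2Q_q^2 .$$

With $J=J(m_q,m_\ell)$, the bound $\varphi\le1/t$ gives

$$|\delta g_L^q|\le\tfrac a2(1+c_\nu c_Q)J,\qquad |\delta g_R^q|\le\tfrac a2c_\nu c_{q_R}J,\qquad |\delta_{\rm CC}|\le a\sqrt{c_\nu c_Q}\,J .$$

Insert $|g_L^{u,d}|=0.352,\,0.426$ and $|g_R^{u,d}|=0.148,\,0.074$ in (2). The boxes lower $\delta R_q$ by at most

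$$(1.036+0.014+0.368)\,aJ\le1.42\,aJ(m_q,m_\ell). \tag{29}$$

### 3.6 Quark vertices

Now put $\bar D=1/(t+m_q^2)$. The fermion part of each $\Lambda_3$ has modulus at most $\frac a2\int t\bar D\,\|P_hXn\|^2dt$, summed over gauginos with their squared couplings. By (15) and (13), the losses in (2), in units of $aJ(m_q,m)$, are at most:

- $0.852$ from charginos;
- $0.516$ from neutralinos at left-handed quarks;
- $0.028$ from neutralinos at right-handed quarks;
- $0.006$ from the $W$ vertex, by (24) with $\tau\to-\tau/3$.

Their sum is below $1.41$.

The electroweak scalar parts are bounded as in Section 3.4. In units of $a\epsilon_q^2/24$, they are at most $1$ for $\Lambda_3^{q_L}$, $c_{q_R}$ for $\Lambda_3^{q_R}$, and $c_Q$ for $\Lambda_+^q$. Together with (23), they cost at most $0.082\,a\epsilon_q^2$.

The gluino enters only the scalar part. Define

$$I_f=\frac{\alpha_s}{6\pi}\int\frac{t^2e_f\,dt}{t+|M_3|^2}\ge0 .$$

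By (22), $I_u+I_d\le\alpha_s\epsilon_q^2/36\pi$. Equation (6) gives

$$\Lambda_3^{u_L}=-\Lambda_3^{u_R}=-I_u,\qquad \Lambda_3^{d_L}=-\Lambda_3^{d_R}=I_d,\qquad \Lambda_+^q\le-I_u-I_d .$$

Hence, for every gluino mass,

$$\delta R_q^{\tilde g}\ge-0.215\,I_u-0.289\,I_d\ge-0.114\,a\epsilon_q^2 . \tag{30}$$

For equal $\tilde u$ and $\tilde d$ spectra these corrections cancel in the Paschos–Wolfenstein ratio, as found in [4].

Adding (16), (19), (21), (25)–(30) and the electroweak quark vertices proves (10). $\square$

### 3.7 Consequences for NuTeV

The table evaluates (10) for $m_q=1$ TeV, $\epsilon_q\le0.1$ and $\zeta\le0.2$, with no condition on $\mu$. Each entry is an upper limit on $-\delta R^\nu$ in units of $10^{-3}$.

| $m$ [GeV] | $m_\ell=m_0=m$, $\ \epsilon_\ell\le x$ | $m_\ell=m_0=1$ TeV, $\ \epsilon_\ell\le0.1$ |
|---|---|---|
| 94 | 2.38 | 1.22 |
| 104 | 2.00 | 1.05 |
| 150 | 1.10 | 0.64 |
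| 250 | 0.52 | 0.35 |

Under these conditions:

- The NuTeV central value is not reached for any $m>M_W$. The limit of the first column as $m\to M_W$ is $3.12$.
- If also $|\mu|\ge m$, the entries for 104 GeV fall to $1.84$ and $0.93$. Both lie outside the $1\sigma$ interval.
- For $m\ge250$ GeV, the prediction lies outside the $2\sigma$ interval.

Equation (30) also quantifies the exception found in [4]. Gluino loops alone can supply the deficit only if $\epsilon_q>3$. The first-generation mixing entries (9) would then exceed three times the squared mass of the lightest such squark.

The Higgs-sector difference between the two models must be added to (10). To leading order in $x_A=M_W^2/m_A^2$, eq. (5) of [7] gives

$$\hat T=\frac a{12}x_A\Big(1-\frac{\sin^22\beta}{c^2}\Big),\qquad \Sigma\le\hat S=-\frac a{12}x_A\Big(1-\frac{\sin^22\beta}{2c^2}\Big).$$

At that order it contributes at least $-0.012\,ax_A$, which is above $-4\cdot10^{-6}$ for $m_A\ge250$ GeV.

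The constants in (10) are not sharp, and the sampled points of [5,6] show much smaller negative shifts. A negative term of order $x$ is nevertheless unavoidable in our input scheme. Decouple the sfermions and the bino, and take $\tan\beta=1$ and $M_2=\mu\gg M_W$. Equation (6) of [7] then gives $\hat T=0$ and $\Sigma=\hat S-W=\frac{19}{60}ax$, so that $\delta R^\nu\simeq-0.044\,ax$.

## 4 Summary

The one-loop superpartner correction to $R^\nu$ obeys the explicit lower bound (10) throughout the flavour-diagonal MSSM with charginos heavier than the $W$ boson. The bound is uniform in the gaugino masses, CP phases, $\tan\beta$, and stop and stau mixing. With first-generation squarks at 1 TeV or above and the moderate mixings of Section 3.7, no choice of these parameters reproduces the NuTeV deficit. The conclusion suggested by scans is thus proved, including regions that they did not sample.

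The proof is for $Q^2\to0$, and the Higgs-sector difference is included only to leading order in $M_W^2/m_A^2$. Corrections of relative order $Q^2/M_W^2$, generation mixing and two-loop effects lie outside it.
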